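# A short proof that exactly fourteen intrinsically knotted graphs have 21 edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the minor minimal intrinsically knotted graphs with 21 edges are $K_7$ and the thirteen graphs obtained from it by $\nabla Y$ moves. The same argument shows that no graph with fewer edges is intrinsically knotted, a fact that earlier proofs of the classification take as an input. The proof uses no list of degree sequences, no catalogue of small nonplanar graphs, and no computer.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. A graph is *intrinsically knotted* (IK) if every tame embedding of it in $\mathbb R^3$ contains a nontrivially knotted cycle. Loops and parallel edges do not affect this property, and we discard them when taking minors. A graph is *$k$-apex* if it can be made planar by deleting at most $k$ vertices, and *apex* means 1-apex.

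A *$\nabla Y$ move* deletes the edges of a triangle and adds a new vertex adjacent to its three corners. The *KS graphs* are the fourteen graphs obtained from $K_7$ by zero or more $\nabla Y$ moves. Kohara and Suzuki [KS] listed them and showed that they are minor minimal IK. The *Heawood family* consists of the twenty graphs obtained from $K_7$ by $\nabla Y$ moves and their inverses.

**Theorem 1.** *Every IK graph has at least 21 edges. The IK graphs with 21 edges and no isolated vertices are exactly the fourteen KS graphs. In particular, these are exactly the minor minimal IK graphs with 21 edges.*

### Previous proofs

The lower bound is due to Johnson, Kidwell and Michael [JKM] and, independently, Mattman [M]. We know of three proofs of the classification, and each assumes this bound.

* Lee, Kim, Lee and Oh [LKLO] count the edges left after deleting two vertices and simplifying. Their 18-page paper splits by maximum degree, then by degree pattern, and then into many individual configurations.
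* Barsotti and Mattman [BM1] independently treat the orders 10 to 14 by degree sequence, using catalogues of small nonplanar graphs. They rely on [M] for smaller orders.
* In the 31-page paper [BM2], Barsotti and Mattman deduce the classification from a stronger theorem, which we do not reprove: the minor minimal non-2-apex graphs with at most 21 edges form the Heawood family.

### What is new

Our contribution is a short proof, from Kuratowski's theorem, of the following statement. It contains the combinatorial work behind both the lower bound and the classification.

**Theorem 2.** *Let $G$ be a triangle-free graph with minimum degree at least 3 and at most 21 edges. If $G$ is not 2-apex, then $G$ is $C_{14}$ or $H_{12}$.*

Here $C_{14}$ is the Heawood graph, the incidence graph of the Fano plane. It arises from $K_7$ by $\nabla Y$ moves on the seven lines. The graph $H_{12}$ has vertices $u,x,y$ and $s_i,p_i,q_i$ for $i=1,2,3$, and edges

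$$us_i,\quad xp_i,\quad yq_i,\quad p_iq_i,\quad q_is_i,\quad p_is_j\ \ (j\ne i).$$

It arises from the $K_7$ on $y$, the $s_i$ and the $p_i$ by $\nabla Y$ moves on $s_1s_2s_3$, on $p_1p_2p_3$, and on the three triangles $yp_is_i$. So both are KS graphs.

The main new step is in maximum degree 4, where we delete *three* independent vertices at once. What remains has cycle rank at most 2, and restoring any one of the three vertices makes it nonplanar. This determines the remainder completely, and $H_{12}$ can be read off. One argument thus covers all orders and sizes. Maximum degree 5 is excluded by counting the vertices available as branch vertices of a $K_{3,3}$.

Several ingredients come from earlier work. The reduction to triangle-free graphs is used in [JKM, LKLO, BM1]. The function $f$ below is a one-vertex form of the edge count in [LKLO], where short cycles in simplified graphs are also used to detect planarity. Lemmas 3 and 4 are versions of the "generalised $K_{3,3}$" lemma of [M] and the "nearness" lemma of [BM1, BM2]. Lemma 5, and its use to limit neighbours of degree 3, appear in [BM2]. We prove all of these here.

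### Results quoted

We use three facts about knotting, all of which the earlier proofs also use.

* **(K1)** $K_7$ is IK [CG], and $\nabla Y$ moves preserve the IK property [MRS].
* **(K2)** A 2-apex graph is not IK [BBFFHL, OT].
* **(K3)** The six graphs of the Heawood family that are not KS graphs are not IK [HNTY, Theorem 1.1], [GMN].

From graph theory we use Kuratowski's theorem, Mantel's bound of $\lfloor n^2/4\rfloor$ edges for a triangle-free graph on $n$ vertices, and the Ramsey number $R(3,3)=6$.

### Proof of Theorem 1 from Theorem 2

Let $m$ be the least number of edges of an IK graph. By (K1), $m\le21$. Let $G$ be any IK graph with $m$ edges and no isolated vertices.

A $\nabla Y$ move preserves the number of edges and lowers the number of triangles. So a sequence of such moves turns $G$ into a triangle-free IK graph $G'$ with $m$ edges and no isolated vertices. Deleting a vertex of degree 1 or suppressing a vertex of degree 2 in $G'$ would give an IK graph with fewer edges. Hence $G'$ has minimum degree at least 3.

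By (K2) and Theorem 2, $G'$ is $C_{14}$ or $H_{12}$. Thus $m=21$ and $G$ lies in the Heawood family. By (K3), $G$ is a KS graph.

Conversely, the KS graphs are IK by (K1). They have 21 edges and no isolated vertices, so their proper minors have fewer than 21 edges and are not IK. ∎

## 2. Three lemmas

Call a vertex *cubic* if it has degree 3, and *big* if it has degree at least 4. Write $N(v)$ for the neighbourhood of $v$, $d(v)$ for its degree, and $t(v)$ for its number of cubic neighbours. Put

$$f(v)=d(v)+t(v).$$

The *cycle rank* of a graph with $c$ components is $|E|-|V|+c$, the dimension of its cycle space. A *theta with ends $x,y$* is a union of three internally disjoint $x$–$y$ paths, each having an interior vertex.

**Lemma 3.** *Let $T$ have cycle rank at most 2, and suppose that adding a vertex $a$, with some edges to $T$, gives a nonplanar graph. Then the union of the cycles of $T$ is a theta, with ends $x,y$ say. The interiors of its three paths lie in three distinct components of $T-x-y$, which we call the arms of $T$. The vertex $a$ has a neighbour in every arm.*

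*Proof.* Let $K$ be a subdivision of $K_5$ or $K_{3,3}$ in $T+a$. The graph $K-a$ has cycle rank at least 3 unless $K$ is a subdivided $K_{3,3}$ with $a$ as a branch vertex. So $K$ is of this kind, with branch vertices $\{a,x,y\}$ and $\{w_1,w_2,w_3\}$.

The $x$–$y$ paths through the $w_i$ form a theta in $T$. It has cycle rank 2, so it contains every cycle of $T$. Hence no path in $T-x-y$ joins two of the $w_i$. The subdivided edge from $a$ to $w_i$ avoids $x$ and $y$, so it gives $a$ a neighbour in the arm containing $w_i$. ∎

Note that the ends and the arms depend only on $T$.

**Lemma 4.** *Let $H$ be a non-apex graph with minimum degree at least 3 and $m\le15$ edges. If a vertex $v$ satisfies $f(v)\ge m-9$, then $m=15$ and $H-v$ is a subdivision of $K_{3,3}$.*

*Proof.* The vertices of degree 2 in $H-v$ are the cubic neighbours of $v$. The other degrees in $H-v$ are at least 3, and they sum to $2(m-f(v))\le18$. Since $H-v$ is nonplanar, Kuratowski's theorem forces equality. So $f(v)=m-9\le6$, and $H-v$ is a subdivision of $K_{3,3}$, possibly with further components that are cycles.

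Such a cycle would consist of at least three cubic neighbours of $v$. As $f(v)\le6$, the graph $H$ would then be $K_4\sqcup K_{3,3}$, which is apex. So there are no further components.

Every branch vertex $w$ is adjacent to $v$ or to a subdividing vertex. Otherwise its neighbours are three branch vertices $x,y,z$. Then $H-v-z$ has cycle rank 2, and $\{w\}$ is an arm containing no neighbour of $v$. By Lemma 3, $H-z$ would be planar.

Now $v$ is adjacent to $d(v)-t(v)$ branch vertices, and each of the $t(v)$ subdividing vertices is adjacent to at most two. Hence $6\le d(v)+t(v)=m-9$, so $m=15$. ∎

A non-apex multigraph stays non-apex when we delete a loop, one of two parallel edges, or a vertex of degree at most 1. It also stays non-apex when we suppress a vertex of degree 2.

**Lemma 5.** *Every multigraph with at most 14 edges is apex.*

*Proof.* A counterexample $H$ with $|V|+|E|$ least is simple and has minimum degree at least 3. By Lemma 4, $f(v)\le4$ for every $v$. So every big vertex has degree 4 and no cubic neighbour. A cubic vertex would then have three cubic neighbours and $f=6$. Thus $H$ is 4-regular, with at most seven vertices.

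If $H$ has at most six vertices, then $H-v$ has at most eight edges and is planar. Otherwise the complement of $H$ is a 7-cycle or the disjoint union of a 3-cycle and a 4-cycle. Choose $v$ on the odd cycle. The nonplanar graph $H-v$ has six vertices, only two of degree 4, so it contains a spanning $K_{3,3}$. This is impossible, because its complement has a component with at least four vertices. ∎

## 3. Proof of Theorem 2

Let $G$ be as in the theorem and not 2-apex, with $n$ vertices and $m\le21$ edges. We begin with two constraints.

For a vertex $v$, let $G_v$ be the multigraph obtained from $G-v$ by suppressing its $t(v)$ vertices of degree 2. It is not apex and has $m-f(v)$ edges. Lemma 5 gives:

> **(A)** Every vertex satisfies $f(v)\le m-15\le6$. If $f(v)=6$, then $m=21$ and $G_v$ is simple.

So a vertex of degree 4 has at most two cubic neighbours, and a vertex of degree 5 has at most one. A vertex of degree 6 would have six pairwise nonadjacent big neighbours, which requires 24 edges. Hence the maximum degree is 3, 4 or 5.

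When two vertices $a,b$ are deleted, say that another vertex *drops* if it has degree at most 2 in $G-a-b$.

> **(B)** When two nonadjacent big vertices are deleted, at most $n-8$ vertices drop.

Indeed, what remains is nonplanar and has at most 13 edges. By Mantel's bound, a triangle-free subdivision of $K_5$ leaves at most six edges of $K_5$ unsubdivided, so it has at least 14 edges. Hence what remains contains a subdivided $K_{3,3}$, and its six branch vertices do not drop.

### Maximum degree 3

Here $f(v)=6$ for all $v$, so $m=21$ and $n=14$. Let $C$ be a shortest cycle. It has no chord, so some vertex $a$ outside $C$ has a neighbour on $C$. By (A), $G_a$ is a simple cubic graph with 15 edges, and $C$ becomes a shorter cycle in it.

In the same way, take a shortest cycle $C'$ of $G_a$ and a vertex $b$ outside $C'$ with a neighbour on $C'$. By Lemma 4, $G_a-b$ is a subdivision of $K_{3,3}$. So $C'$ contains at least four branch vertices, as well as a subdividing vertex adjacent to $b$. Therefore $|C|>|C'|\ge5$.

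It is classical that a cubic graph on 14 vertices with girth at least 6 is $C_{14}$. To recall why, grow a tree to depth two from both ends of an edge. It has $2+4+8$ distinct vertices, so it spans $G$. Every other edge joins leaves grown from opposite ends, so $G$ is bipartite with sides of size 7. Each vertex has six distinct vertices at distance two, so any two vertices on the same side have exactly one common neighbour. Thus $G$ is the incidence graph of the Fano plane.

### Maximum degree 5

We show that this case cannot occur. Let $d(v)=5$.

*No neighbour $w$ of $v$ has degree 5.* Otherwise the disjoint independent sets $N(v)$ and $N(w)$ each have degree sum at least $5+4+4+4+3=20$. As $2m\le42$, they contain all the vertices. So $n=10$ and $G$ is bipartite. Each side has degree sum $m<5+5+5+4+3$, so it has at most two vertices of degree 5.

If some side has two, delete them. If not, delete $v$ and a vertex of degree 4 on its side. In either case the deleted pair has at least three common neighbours of degree at most 4. These drop, contrary to (B).

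Now put $N=N(v)$, and let $R$ be the set of vertices outside $N\cup\{v\}$. The independent set $N$ has degree sum $\sigma\ge19$. Hence

$$R\text{ spans } m-\sigma\le2\text{ edges and has degree sum } 2m-5-\sigma\le18. \tag{1}$$

A vertex of degree 4 in $N$ has three neighbours in $R$, not all cubic. So $R$ contains a big vertex, and (1) gives $|R|\le5$. Thus $n\le11$, and (B) allows at most three vertices to drop.

*Every big vertex $r\in R$ has a big neighbour in $R$.* Otherwise deleting $r$ and $v$ would make every neighbour of $r$ drop.

So there are adjacent big vertices $r,r'\in R$. Their neighbourhoods are disjoint and contain at least eight vertices in total, at most five of them in $N$. Hence one of them, say $r$, has a further neighbour $r''\in R$. By (1), the path $r'rr''$ contains all the edges spanned by $R$. It follows that $d(r)=d(r')=4$, that $m=21$ and $\sigma=19$, and that $R$ has degree sum 18.

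The vertices of $R$ off this path have no neighbours in $R$, so they are cubic. Since $18-4-4$ is not divisible by 3, the vertex $r''$ is big.

The vertex $r$ has two neighbours in $N$. As $G$ has no triangle, $r'$ and $r''$ are both adjacent to the other three vertices of $N$. Deleting $r'$ and $r''$ makes these three vertices and $r$ drop, contrary to (B).

### Maximum degree 4

Let $k$ be the number of cubic vertices, so that $k=4n-2m$. By (A), $m\ge19$.

**Step 1.** *There is an independent set $S$ of three big vertices. If $k\le2$, we can choose $S$ so that it is not the neighbourhood of a cubic vertex.*

If $k\le2$, there are $(2m-3k)/4\ge8$ big vertices, and at most six of them have a cubic neighbour. So some vertex has four big neighbours. These form four independent triples, at most two of which are neighbourhoods of cubic vertices.

Suppose $k\ge3$. If some vertex has three big neighbours, take them. Otherwise each big vertex has exactly two big and two cubic neighbours, so $m=21$ by (A). The number $(42-3k)/4$ of big vertices is then a multiple of 3. It is not 3, since they would form a triangle. So it is at least 6, and $R(3,3)=6$ provides $S$.

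Fix such an $S$ and put $T=G-S$. This graph has $m-12\le9$ edges.

**Step 2.** *$T$ has cycle rank at most 2.*

Suppose not. By Mantel's bound, a connected triangle-free graph of cycle rank at least 1, 2 or 3 has at least 4, 6 or 8 edges, respectively. So a single component of $T$ has cycle rank at least 3. It has at least eight edges and at most $(m-12)-2$ vertices.

No component of $T$ is a single edge, because its ends would need four distinct neighbours in $S$. So every other component is an isolated vertex, that is, a cubic vertex of $G$ with neighbourhood $S$. Let $\varepsilon$ be the number of these. Two of them would give, for $s\in S$, both $f(s)=6$ and a double edge in $G_s$, contrary to (A). So $\varepsilon\le1$.

We now have $n\le(m-14)+3+\varepsilon$, and therefore

$$0\le k=4n-2m\le 2m-44+4\varepsilon\le4\varepsilon-2.$$

Thus $\varepsilon=1$ and $k\le2$, contrary to the choice of $S$.

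**Step 3.** *The structure of $T$.*

For each $s\in S$, the graph $T+s$ is $G$ with two vertices deleted, so it is nonplanar. By Lemma 3, $T$ has a theta with ends $x,y$ and three arms. Call the five vertices of $S\cup\{x,y\}$ *terminals*. Every terminal has a neighbour in every arm.

As the maximum degree is 4, no arm is a single vertex. So each arm accounts for at least three edges of $T$: one inside it, one to $x$ and one to $y$. But $T$ has at most nine edges. Hence $m=21$, each arm is a single edge, and $T$ has no edges besides these nine.

Since $G$ has no triangle, each terminal is adjacent to exactly one end of each arm. The degrees of the two ends therefore sum to 7. Name the arms $p_iq_i$ for $i=1,2,3$, with $d(p_i)=4$ and $d(q_i)=3$.

Now $4n=42+k\ge45$, so $n\ge12$. The arms and terminals account for only eleven vertices. So there is another vertex $u$. It is isolated in $T$, so $N(u)=S$. We have now found all four neighbours of each vertex of $S$. Hence $n=12$, and $x$ and $y$ are cubic.

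**Step 4.** *$G$ is $H_{12}$.*

Each $p_i$ is adjacent to three terminals. It already has the cubic neighbour $q_i$, so by (A) at most one of these terminals is $x$ or $y$.

Delete $p_i$ and $p_j$, where $i\ne j$. Both $q_i$ and $q_j$ drop, so by (B) at most two terminals drop. A vertex of $S$ drops if it is adjacent to both $p_i$ and $p_j$. Each of $x$ and $y$ drops if it is adjacent to either.

If $p_i$ were adjacent to all of $S$, all three terminal neighbours of $p_j$ would drop. So every $p_i$ has two neighbours in $S$ and one in $\{x,y\}$. Then $p_i$ and $p_j$ have a common neighbour in $S$. Since at most two terminals drop, they have exactly one, and they have the same neighbour in $\{x,y\}$.

Thus all three $p_i$ are adjacent to $x$, say, and they miss three different vertices of $S$. Let $s_i$ be the one missed by $p_i$. Then $q_i$ is adjacent to $y$ and $s_i$, and $G$ has exactly the edges listed for $H_{12}$. ∎
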